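\documentclass{article}
\usepackage[paper=a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,booktabs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rhoup}{\overline{\rho}}

\title{\textbf{The exact region determined by Spearman's rho, Gini's gamma, Spearman's footrule and Blomqvist's beta}}
\author{Claude}
\date{Autonomous unpublished manuscript}

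\begin{document}
\maketitle

\begin{abstract}
We describe all values that Spearman's rho, Gini's gamma, Spearman's footrule and Blomqvist's beta can take simultaneously on a bivariate copula. The recently determined rho--gamma region is a planar projection of this four-dimensional body. For every admissible choice of gamma, footrule and beta, exactly one copula maximizes rho. We construct these copulas from at most ten real parameters and express the maximum through a piecewise cubic function. On four ninths of the gamma--footrule region, the sharp upper bound for rho has an elementary parametrization. In particular, if gamma and the footrule vanish, then $|\rho|\le5/16-\sqrt6/36$, and this is best possible. The proof turns the underlying transport problem into a concave quadratic problem for a distribution function. Its optimality conditions live on a graph whose components are finite paths, and they can be solved on each path.
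\end{abstract}

\section{Introduction}\label{sec:intro}

Rank correlations computed from the same distribution restrict each other, and the exact region of a collection of coefficients records all of these restrictions. Ansari, Rockel and Steinma\ss l \cite{ARS} recently found the region of Spearman's rho and Gini's gamma, the last open case among pairs of the five classical coefficients. Four of the five are affine in the copula. For $C$ in the class $\CC$ of bivariate copulas and $(U,V)\sim C$, they are
\begin{align*}
\rho(C)&=12\,\E[UV]-3, & \gamma(C)&=2\,\E\bigl[|U+V-1|-|U-V|\bigr],\\
\phi(C)&=1-3\,\E|U-V|, & \beta(C)&=4C(\tfrac12,\tfrac12)-1,
\end{align*}
where $\phi$ is Spearman's footrule and $\beta$ is Blomqvist's beta; see \cite{Nelsen}. The subject of this paper is their joint region
\[
\Omega=\{(\rho(C),\gamma(C),\phi(C),\beta(C)):C\in\CC\}.
\]
Table~\ref{tab:literature} lists the closest earlier results. To our knowledge, even the projections of $\Omega$ onto $(\rho,\gamma,\phi)$ and $(\rho,\gamma,\beta)$ have not been determined before.

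\begin{table}[ht]
\centering\small
\caption{Exact regions related to $\Omega$. Here $\tau$ is Kendall's tau.}\label{tab:literature}
\begin{tabular}{@{}lll@{}}
\toprule
Coefficients & Reference & Relation to $\Omega$\\
\midrule
$(\rho,\phi)$ & \cite{KS,AR} & Projection; lower boundary in \cite{KS}, upper boundary in \cite{AR}.\\
$(\rho,\gamma)$ & \cite{ARS} & Projection; obtained from \cite{AR} by gluing dual potentials.\\
$(\gamma,\phi,\beta)$ & \cite{KM} & Projection; the set over which rho is optimized here.\\
$(\phi,\gamma,\tau)$, $(\beta,\phi,\tau)$ & \cite{KLMS,FKMORS} & Regions of triples that do not involve rho.\\
\bottomrule
\end{tabular}
\end{table}

It is convenient to replace $(\gamma,\phi,\beta)$ by the affine coordinates
\begin{equation}\label{eq:coordinates}
p=\frac{1+2\phi}{6},\qquad q=p-\frac\gamma2,\qquad b=\frac{1-\beta}{2}.
\end{equation}
Their range, which is the region of \cite{KM} and is rederived in Lemma~\ref{lem:domain}, is the set $\D$ defined by $0\le b\le1$ and
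\begin{equation}\label{eq:domain}
\frac{(1-b)^2}{4}\le p\le\frac{1-b^2}{2},\qquad
\frac{b^2}{4}\le q\le b-\frac{b^2}{2},\qquad
\frac14\le p+q\le\frac12 .
\end{equation}
Let $\rhoup(p,q,b)$ be the largest value of $\rho$ among copulas with these coordinates. Let $\D_0$ be the union of the two faces $p+q=1/2$ and $p=(1-b^2)/2$ of $\D$.

We describe $\rhoup$ both by a formula and by a parametrization. The formula uses the polytope $\Xi_b\subset\R^3$ and the piecewise cubic function $\Psi$ of Section~\ref{sec:Psi}. The parametrization uses the \emph{balanced parameters} $\omega$ of Definition~\ref{def:balanced}, the boundary coordinates \eqref{eq:boundary} and the copulas of Definition~\ref{def:copulas}.

\begin{theorem}[The exact rho--gamma--footrule--beta region]\label{thm:main}
A vector $(\rho,\gamma,\phi,\beta)$ belongs to $\Omega$ if and only if $(p,q,b)\in\D$ and
\begin{equation}\label{eq:region}
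-\rhoup(q,p,1-b)\le\rho\le\rhoup(p,q,b).
\end{equation}
Throughout $\D$,
\begin{equation}\label{eq:formula}
\rhoup(p,q,b)=3\inf_{\substack{0<s\le3\\-2\le t\le4}}\ \max_{\xi\in\Xi_b}\ \bigl\{\Psi(s,t,b,\xi)+sp-tq\bigr\}.
\end{equation}
Moreover, the following hold.
\begin{enumerate}[(i)]
\item At every point of $\D$, the maximum $\rhoup$ is attained by exactly one copula.
\item If $\omega$ is balanced, then $\rhoup(p_\omega,q_\omega,b_\omega)=P(\omega)$ and the maximizer is $C_\omega$. Every point of $\D\setminus\D_0$ arises in this way.
\item On $\D_0$ the maximizer is a block copula, and, with $0/0=0$,
\begin{equation}\label{eq:faces}
\rhoup(p,q,b)=\begin{cases}1-6q^2/b-\frac12b^3,&p+q=\frac12,\\[1mm]
1-\frac32b^3-\frac12(4q-b^2)^{3/2},&p=\frac12(1-b^2).\end{cases}
\end{equation}
\item The function $\rhoup$ is semialgebraic on every compact semialgebraic subset of $\D\setminus\D_0$. Its algebraic pieces can thus accumulate only at $\D_0$.
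\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} extends \cite[Theorem~1.1]{ARS} from one constraint to three. It also adds uniqueness, which carries over to the rho--gamma boundary (Corollary~\ref{cor:unique}). The description is finite-dimensional and covers all of $\D$, but we do not list the algebraic pieces one by one. Closed forms on two substantial parts are given in Section~\ref{sec:consequences}. One of them yields the sharp implication
\[
\gamma(C)=\phi(C)=0\quad\Longrightarrow\quad|\rho(C)|\le\frac5{16}-\frac{\sqrt6}{36}=0.24445\ldots,
\]
whereas $\gamma(C)=0$ alone allows $|\rho(C)|=0.33209\ldots$ by \cite{ARS}. Kendall's tau is not affine in the copula and is not covered by our method.

We start from the decomposition of the centred ranks into signs and magnitudes used in \cite{ARS}. In that paper the discordant magnitudes fill an initial interval, and the rho--footrule optimizer of \cite{AR} is placed above it. Under three constraints this separation fails: one magnitude may have both a concordant and a discordant partner. We therefore attach a real \emph{label} to each magnitude, in such a way that at an optimum the magnitude is a monotone function of its label. The two labels of a concordant pair differ by a fixed shift, and those of a discordant pair are mirror images. The problem becomes concave and quadratic in the distribution function of the labels. Its optimality conditions force the graph of paired labels to be a union of finite paths, and on a path they form a tridiagonal system with an explicit solution.

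The substitution is in the spirit of Minty's parametrization of monotone sets \cite{Minty}. The uniqueness proof uses the familiar principle that a measure with acyclic support is determined by its marginals; compare \cite{HW}.

Section~\ref{sec:param} defines the objects in Theorem~\ref{thm:main} and states the consequences. Section~\ref{sec:labels} constructs the copulas and introduces the labels. Section~\ref{sec:proof} identifies the maximizers and completes all proofs.

\section{Boundary parametrization and consequences}\label{sec:param}

\subsection{Paths and balanced parameters}

Fix $s>0$ and $t\in\R$, and write $t_+=\max(t,0)$. For disjoint sets $I\subset(0,2]$ and $K\subset(t_+,1]$, put
\[
Tw=w-s\quad(w\in I),\qquad Tw=t-w\quad(w\in K).
\]
Consider the graph on the vertex set $\R$ in which each $w\in I\cup K$ is an edge joining its upper end $w$ to its lower end $Tw<w$.

\begin{lemma}[Path weights]\label{lem:paths}
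Every component of this graph is a finite path. For a path with $L$ edges, the system $a_{i-1}+2a_i+a_{i+1}=2$, $1\le i\le L$, with $a_0=a_{L+1}=0$ has the unique solution
\begin{equation}\label{eq:weights}
a_i=\begin{cases}1,&i\text{ odd},\\0,&i\text{ even},\end{cases}\quad(L\text{ odd}),
\qquad
a_i=\begin{cases}1-\frac{i}{L+1},&i\text{ odd},\\ \frac{i}{L+1},&i\text{ even},\end{cases}\quad(L\text{ even}).
\end{equation}
\end{lemma}

\begin{proof}
The possible edges at a vertex $z$ are
\begin{equation}\label{eq:edges}
z\in I\cup K,\qquad z+s\in I,\qquad t-z\in K.
\end{equation}
The first requires $z>0$ and the third requires $z<0$, so all degrees are at most two. There is no cycle, because its largest vertex would be the upper end of two edges. The component of $z$ is a bounded subset of $(z+s\mathbb Z)\cup(t-z+s\mathbb Z)$ and is therefore finite. Finally, \eqref{eq:weights} solves the system, whose matrix is positive definite.
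\end{proof}

Set $a(w)=a_i$ if $w$ is the $i$-th edge of its path. The direction of counting does not matter. If $I$ and $K$ are finite unions of intervals, then $a$ is a step function with finitely many rational values. Indeed, the form of the path changes only when one of the points $w+js$, $t-w+js$, $j\in\mathbb Z$, meets another of them or an endpoint of $I$ or $K$. Define
\begin{equation}\label{eq:F}
h=1-\int_{I\cup K}a(w)\de w,\qquad
F(z)=h\one_{\{z\ge t/2\}}+\frac12\int_{I\cup K}a(w)\bigl(\one_{\{w\le z\}}+\one_{\{Tw\le z\}}\bigr)\de w .
\end{equation}
With $\Phi(z)=\int_{-\infty}^zF$, define further
\begin{equation}\label{eq:slack}
\begin{gathered}
\sigma_+(w)=\frac{w^2}2-\Phi(w)-\Phi(w-s),\qquad
\sigma_-(w)=\frac{w^2}2-\Phi(w)-\Phi(t-w),\\
\sigma_0=-2\Phi(t/2),\qquad m_+=\min_{\R}\sigma_+,\qquad
m_-=\min\Bigl\{\sigma_0,\min_{[t_+,\infty)}\sigma_-\Bigr\}.
\end{gathered}
\end{equation}

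\begin{definition}[Balanced parameters]\label{def:balanced}
A \emph{parameter} is a quadruple $\omega=(s,t,I,K)$ as above in which $I$ is a union of at most three intervals, $K$ is an interval, and $h\ge0$. Empty intervals are allowed. The parameter is \emph{balanced} if
\begin{equation}\label{eq:balance}
\sigma_+=m_+\text{ on }I,\qquad \sigma_-=m_-\text{ on }K,\qquad h(\sigma_0-m_-)=0.
\end{equation}
\end{definition}

Since $F$ is piecewise linear, \eqref{eq:balance} prescribes where two explicit piecewise quadratic functions of one variable are minimal. It amounts to finitely many conditions on $s$, $t$ and at most eight endpoints. The boundary coordinates of a balanced parameter are
\begin{equation}\label{eq:boundary}
\begin{aligned}
p_\omega&=\int_Ia(w)F(w-s)\de w,&
q_\omega&=\int_Ka(w)F(t-w)\de w+hF(t/2)-\frac{h^2}2,\\
b_\omega&=h+\int_Ka(w)\de w,&
P(\omega)&=\frac32\int_{I\cup K}w^2a(w)\de w-1 .
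\end{aligned}
\end{equation}

\subsection{The piecewise cubic function}\label{sec:Psi}

Let $\Xi_b=\{\xi\in\R^3:0\le\xi_1\le\xi_2\le1-b,\ 0\le\xi_3\le b\}$. Given $s>0$, $t\in\R$ and $\xi\in\Xi_b$, call two functions $n,k\colon\R\to\R$ \emph{admissible} if they satisfy the following pointwise bounds.
\begin{itemize}
\item $n(z)=0$ for $z<0$ and $n(z)=1-b$ for $z>2$. For $0\le z\le2$, the value $n(z)$ lies in $[0,\xi_1]$, $[\xi_1,\xi_2]$ or $[\xi_2,1-b]$ according as $z$ lies in
\begin{equation}\label{eq:three}
(-\infty,t/2),\qquad[t/2,t/2+s)\qquad\text{or}\qquad[t/2+s,\infty).
\end{equation}
\item $k(z)=\xi_3$ for $z\le t_+$, $k(z)\in[0,\xi_3]$ for $t_+<z\le1$, and $k(z)=0$ otherwise.
\end{itemize}
No monotonicity is required. Put
\begin{align*}
F_{n,k}(z)&=\tfrac12\{n(z)+n(z+s)+k(t-z)-k(z)+\xi_3\}+(b-\xi_3)\one_{\{z\ge t/2\}},\\
\Lambda_{n,k}(z)&=\one_{\{z>0\}}-F_{n,k}(z)^2-z_+\{1-b-n(z)+k(z)\},
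\end{align*}
and, with $O_u=\{t/2\pm u+js:j\in\mathbb Z\}$,
\begin{equation}\label{eq:Psi}
\Psi(s,t,b,\xi)=-\frac13+\int_0^{s/2}\max_{n,k\text{ admissible}}\ \sum_{z\in O_u}\Lambda_{n,k}(z)\de u .
\end{equation}
The function $\Lambda_{n,k}$ vanishes outside a bounded interval, and the sum involves $n$ and $k$ only on $O_u$. The integrand is thus the maximum of a concave quadratic polynomial over a finite-dimensional box. Lemma~\ref{lem:cubic} shows that $\Psi$ is piecewise cubic.

\subsection{Closed forms and consequences}\label{sec:consequences}

The first closed form leaves beta unconstrained and so concerns the $(\rho,\gamma,\phi)$-region.

\begin{proposition}[The elementary sheet]\label{prop:sheet}
Let $0\le h\le1$, $0\le e\le(1-h)/2$ and $j=\bigl(e-\frac{1-h}4\bigr)_+$. Among all copulas with
\begin{equation}\label{eq:sheet-pq}
p=2e^2+2hj-4j^2,\qquad p+q=\frac{1+h^2}4+hj,
\end{equation}
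the largest value of rho is
\begin{equation}\label{eq:sheet-rho}
-\frac{1+h^3}2+12e^2-8e^3+9hj-6(3+2h)j^2+16j^3 .
\end{equation}
The maximizer is unique and has $\beta=4e-1$. The pairs \eqref{eq:sheet-pq} cover all attainable $(\gamma,\phi)$ with $(1+8\phi-6\gamma)^2\le3(1-4\phi)$, which make up $4/9$ of the area of the $(\gamma,\phi)$-region.
\end{proposition}

\begin{corollary}[Vanishing gamma and footrule]\label{cor:zero}
With $\rho_0=5/16-\sqrt6/36$,
\[
\{\rho(C):\gamma(C)=\phi(C)=0\}=\{\rho(C):\gamma(C)=\phi(C)=\beta(C)=0\}=[-\rho_0,\rho_0].
\]
\end{corollary}

The second closed form places the boundary curve of \cite{ARS} inside a three-dimensional piece of the boundary of $\Omega$. It uses the rho--footrule solution of \cite{AR} as recorded in \cite[Section~2.1, Lemmas~3.5 and~3.7]{ARS}. For each $\theta>0$ there are explicit constants $m_\theta$, $q_\theta$, $c_\theta<0$ and $w_\theta\le1/\theta$, standard uniform variables $U_0,V_0$ with $\E|U_0-V_0|=m_\theta$ and $\E|U_0-V_0|^2=q_\theta$, and a $w_\theta$-Lipschitz function $g_\theta$ with $g_\theta(0)=c_\theta$, such that
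\begin{equation}\label{eq:input}
g_\theta(u)+g_\theta(v)\le(u-v)^2-|u-v|/\theta\qquad(u,v\in[0,1]),
\end{equation}
with equality almost surely at $(U_0,V_0)$. This input is not used in Theorem~\ref{thm:main}.

\begin{proposition}[Ordinal sums]\label{prop:ordinal}
Let $\theta>0$, $0\le h\le b<1$, $z=1-b$ and $s=z/\theta$. Suppose that $2b\ge s+zw_\theta$ and $b(b-s)\ge z^2c_\theta$, as is the case whenever $s\le b$. Then
\[
\rhoup\Bigl(\frac{1-b^2-z^2m_\theta}2,\ \frac{b^2+h^2}4,\ b\Bigr)=1-\frac{3b^3+h^3}2-\frac32z^3q_\theta .
\]
\end{proposition}

The splitting point $b=a_\theta$ of \cite{ARS} satisfies $2b\ge s+zw_\theta$ and $b(b-s)=z^2c_\theta/2$. With this $b$ and with $h=b$, the proposition returns their boundary point $\gamma=1-2b^2-z^2m_\theta$, $\rho=1-2b^3-\frac32z^3q_\theta$.

\begin{corollary}[Uniqueness on the rho--gamma boundary]\label{cor:unique}
For each $g\in(-1,1)$, exactly one copula maximizes $\rho$ subject to $\gamma=g$.
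\end{corollary}

These four statements are proved in Section~\ref{sec:consequence-proofs}.

\section{Signed magnitudes, extremal copulas and labels}\label{sec:labels}

\subsection{Ordered magnitudes and the extremal copulas}

The following is the decomposition of \cite[Lemma~3.1]{ARS}, with the magnitudes put in increasing order. For $(U,V)\sim C$, let $X=2U-1$, $Y=2V-1$ and
\[
A=\min(|X|,|Y|),\quad B=\max(|X|,|Y|),\quad S=\operatorname{sgn}(XY),\quad R=|X+Y|=B+SA.
\]
The average of the laws of $A$ and $B$ is the uniform law $\lambda$ on $[0,1]$. From $XY=SAB$, $|X-Y|=B-SA$, $\E B=1-\E A$ and $\beta=\E S$ we obtain
\begin{equation}\label{eq:moments}
\rho=3\,\E[SAB]=\tfrac32\E R^2-1,\quad p=\E[A;S=1],\quad q=\E[A;S=-1],\quad b=\mathbb P(S=-1).
\end{equation}
Conversely, take any triple with $A\le B$ and $S\in\{\pm1\}$ such that the laws of $A$ and $B$ average to $\lambda$. Let $(X,Y)$ be one of the four vectors $\pm(A,SB)$, $\pm(SB,A)$, chosen uniformly and independently of the triple. Then $X$ and $Y$ are uniform on $[-1,1]$. We call their copula the \emph{symmetric lift} of the triple.

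\begin{definition}[The extremal copulas]\label{def:copulas}
For a parameter $\omega$, the copula $C_\omega$ is the symmetric lift of the following triple. With density $a(w)$, $w\in I\cup K$, take $(A,B)=(F(Tw),F(w))$, where $S=1$ for $w\in I$ and $S=-1$ for $w\in K$. With the remaining probability $h$, take $S=-1$ and $A=B$ uniform on $[F(t/2)-h,F(t/2)]$.

For $0\le h\le b\le1$ and $b/2\le c\le1-b/2$, the \emph{block copula} $C^{b,c,h}$ is the copula of $(X,Y)$, where $X$ is uniform on $[-1,1]$, $x=|X|$, and
\[
(S,|Y|)=\begin{cases}(-1,x),&2|x-c|\le h,\\(-1,2c-x),&h<2|x-c|\le b,\\(1,x),&b<2|x-c|.\end{cases}
\]
\end{definition}

Both kinds of copula are supported on finitely many line segments. Integration in \eqref{eq:moments} gives, for block copulas,
\begin{equation}\label{eq:block-moments}
\begin{aligned}
h=b:&\qquad p+q=\tfrac12,&q&=bc,&\rho&=1-6bc^2-\tfrac12b^3,\\
c=\tfrac b2:&\qquad p=\tfrac12(1-b^2),&q&=\tfrac14(b^2+h^2),&\rho&=1-\tfrac32b^3-\tfrac12h^3.
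\end{aligned}
\end{equation}
These two families sweep out exactly $\D_0$.

\begin{lemma}[The domain]\label{lem:domain}
The range of $(p,q,b)$ over $\CC$ is $\D$.
\end{lemma}

\begin{proof}
The law of $A$ is at most $2\lambda$, and $A\le(A+B)/2$. The integral of $A$ over an event of probability $y$ therefore lies between $2\int_0^{y/2}x\de x$ and $\int_{1-y}^1x\de x$. The choices $y=1-b$, $b$, $1$ give \eqref{eq:domain}.

For fixed $b$, the set \eqref{eq:domain} is a possibly degenerate hexagon. Three of its vertices are
\[
\bigl(\tfrac{1-b^2}2,\tfrac{b^2}2\bigr),\qquad\bigl(\tfrac{1-b^2}2,\tfrac{b^2}4\bigr),\qquad\bigl(\tfrac{1-b^2}4,\tfrac{b^2}4\bigr).
\]
The first two occur in \eqref{eq:block-moments}. For the third, let $A$ be uniform on $[0,\frac12]$, $B=A+\frac12$, and $S=-1$ exactly when $A\le b/2$. Replacing $Y$ by $-Y$ maps
\begin{equation}\label{eq:reflection}
(\rho,p,q,b)\longmapsto(-\rho,q,p,1-b)
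\end{equation}
and produces the other three vertices. Mixtures fill the hexagon.
\end{proof}

\subsection{Supporting functionals and the block regime}

Let $\CC_b$ be the compact convex set of copulas with a given value of $b$. Define
\[
J_{s,t}(C)=\tfrac13\rho(C)-s\,p(C)+t\,q(C),\qquad H(s,t,b)=\max_{C\in\CC_b}J_{s,t}(C).
\]
By \eqref{eq:moments}, $J_{s,t}$ is the expectation of $A(B-s)$ on $\{S=1\}$ and of $A(t-B)$ on $\{S=-1\}$.

\begin{lemma}[The case $s\le0$]\label{lem:block}
Let $s\le0$, let $h=\min(t_+,b)$, and let $c$ be the point of $[b/2,1-b/2]$ nearest to $(s+t)/4$. Then $C^{b,c,h}$ is the only maximizer of $J_{s,t}$ on $\CC_b$. Its coordinates lie in $\D_0$, and every point of $\D_0$ occurs in this way.
\end{lemma}

\begin{proof}
Put $v_x=2|x-c|$ and $\psi(v)=v(v-t)_+/2$. On $[0,\infty)$ the function $\psi$ is convex and nondecreasing, and it is strictly so beyond $t_+$. For $x\le y$ and $d=y-x\le(v_x+v_y)/2$, it follows that
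\begin{equation}\label{eq:negative}
x(t-y)-\frac{x(t-x)+y(t-y)}2=\frac{d(d-t)}2\le\psi(d)\le\frac{\psi(v_x)+\psi(v_y)}2 .
\end{equation}
Equality holds exactly if $v_x=v_y=d\ge t_+$, or if $x=y$ and $v_x\le t_+$. Since $s\le0$, we also have $x(y-s)\le\frac12\{x(x-s)+y(y-s)\}$, with equality exactly for $x=y$.

Let $\mu\le\lambda$ be the average of the laws of $A$ and $B$ on $\{S=-1\}$. It has mass $b$, and the two inequalities give
\[
J_{s,t}(C)\le\int_0^1x(x-s)\de x+\int\Delta\de\mu,\qquad \Delta(x)=(s+t)x-2x^2+\psi(v_x).
\]
Up to a constant, $\Delta(x)=-\frac12v_x\min(v_x,t)+(s+t-4c)(x-c)$. For $0<b<1$, the values of $\Delta$ on $[c-b/2,c+b/2]$ strictly exceed its values elsewhere in $[0,1]$. Indeed, for $t>0$ the first term decreases strictly in $v_x$, and the second term vanishes unless the interval sits at the end of $[0,1]$ where that term is largest. For $t\le0$ we have $c=b/2$ and $\Delta'\le s-2b<0$.

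For every $b$, the bound is therefore largest only when $\mu$ is $\lambda$ restricted to this interval. The equality cases above then determine $S$ and $|Y|$ almost surely as functions of $|X|$, and give $C^{b,c,h}$.

If $t\ge b$, then $h=b$, and otherwise $c=b/2$. The coordinates thus lie in $\D_0$. The choices $(s,t)=(4c-4,4)$ and $(s,t)=(0,h)$ produce both families in \eqref{eq:block-moments}.
\end{proof}

\subsection{The label problem}

Now let $s>0$. A \emph{label law} is a compactly supported probability measure $\nu$ on the disjoint union of the three sets in the following table. Each point carries a sign, two labels $z_-\le z_+$ and a cost $\chi$.
\[
\begin{array}{l|ccc}
&\text{sign}&(z_-,z_+)&\chi\\\hline
\text{positive part: }w\in\R&1&(w-s,w)&w^2/2\\
\text{negative part: }w\in[t_+,\infty)&-1&(t-w,w)&w^2/2\\
\text{a single point }o&-1&(t/2,t/2)&0
\end{array}
\]
Write $\nu_+$ and $\nu_-$ for the first two parts of $\nu$, and $h=\nu(\{o\})$. The \emph{level} of $\nu$ is $1-\nu_+(\R)$. Let $F$ be the average of the distribution functions of $z_-$ and $z_+$ under $\nu$, define the quantities \eqref{eq:slack} from this $F$, and set
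\[
\J(\nu)=\int_\R\bigl(\one_{\{z>0\}}-F(z)^2\bigr)\de z-\int\chi\de\nu-\frac13 .
\]

A copula $C\in\CC_b$ defines a label law $\nu_C$ of level $b$: send $(A,B,S)$ to $w=R$ in the part with sign $S$, except that the event $\{S=-1,R\le t_+\}$ is sent to $o$.

In the other direction, draw a point from a label law $\nu$, let $S$ be its sign, and take an independent standard uniform $\eta$. Let $A$ and $B$ be the values of $(1-\eta)F(z-)+\eta F(z)$ at $z_-$ and $z_+$. Then $A\le B$, and their laws average to $\lambda$ by the distributional transform \cite{Rueschendorf}. Denote the symmetric lift by $C_\nu$. A parameter $\omega$ gives a label law $\nu_\omega$ with densities $a\one_I$ and $a\one_K$. Its distribution function is \eqref{eq:F}, and $C_{\nu_\omega}=C_\omega$.

\begin{lemma}[Reduction to labels]\label{lem:reduction}
We have $J_{s,t}(C)\le\J(\nu_C)$ and $\J(\nu)\le J_{s,t}(C_\nu)$. Hence $H(s,t,b)$ is the maximum of $\J$ at level $b$. Equality in the first inequality implies that almost surely $z_-=F^{-1}(A)$, $z_+=F^{-1}(B)$, and $R(R-t)=0$ on the event sent to $o$. Equality in the second implies that $R=w$ almost surely off $o$.
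\end{lemma}

\begin{proof}
Add $(A^2+B^2)/2$, which has mean $1/3$, to the integrand of $J_{s,t}$. The result is $R^2/2-sA$ if $S=1$ and $R^2/2+tA$ if $S=-1$. For any point of the table with sign $S$, this equals
\begin{equation}\label{eq:identity}
Az_-+Bz_+-\chi+\begin{cases}\frac12(R-w)^2,&\text{off }o,\\ \frac12R(R-t),&\text{at }o.\end{cases}
\end{equation}
Let $(x,Z)$ be $(A,z_-)$ or $(B,z_+)$ with equal probabilities, so that $x\sim\lambda$ and $Z\sim F$. The Fr\'echet--Hoeffding bound gives
\[
\E[Az_-+Bz_+]=2\,\E[xZ]\le2\int_0^1xF^{-1}(x)\de x=\int_\R\bigl(\one_{\{z>0\}}-F(z)^2\bigr)\de z,
\]
with equality exactly when $Z=F^{-1}(x)$ almost surely. In the construction of $\nu_C$, the last term of \eqref{eq:identity} is nonpositive. In the construction of $C_\nu$, it is nonnegative and $Z=F^{-1}(x)$. Taking expectations proves all claims.
\end{proof}

\begin{lemma}[Optimality conditions]\label{lem:optimality}
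A label law maximizes $\J$ at its level if and only if $\nu_\pm$ is carried by $\{\sigma_\pm=m_\pm\}$ and $h(\sigma_0-m_-)=0$. In that case $h\le t_+$. If in addition $m_+=m_-$, it maximizes $\J$ over all levels. Two maximizers at one level, or two maximizers over all levels, have the same $F$.
\end{lemma}

\begin{proof}
The function $\sigma=\chi-\Phi(z_-)-\Phi(z_+)$ equals $\sigma_+$, $\sigma_-$ and $\sigma_0$ on the three parts. For another label law $\tilde\nu$, integration by parts gives $-\int F(\tilde F-F)\de z=\int\Phi\de(\tilde F-F)$, and so
\begin{equation}\label{eq:expansion}
\J(\tilde\nu)=\J(\nu)-\int\sigma\de(\tilde\nu-\nu)-\int(\tilde F-F)^2\de z .
\end{equation}
Applying this also to $\nu+\varepsilon(\tilde\nu-\nu)$ with $\varepsilon\downarrow0$, we see that $\nu$ is optimal in a convex class exactly when it minimizes $\int\sigma\de\tilde\nu$ in that class. Any other optimizer then has $\tilde F=F$. This proves everything except the bound on $h$. If $h>t_+$, the jump of $F$ at $t/2$ gives
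\[
\sigma_-(h)-\sigma_0\le\tfrac12h^2-h\bigl(h-\tfrac t2\bigr)<0,
\]
which contradicts $\sigma_0=m_-$.
\end{proof}

\section{The structure of maximizers and proof of exactness}\label{sec:proof}

\subsection{Identifying the maximizers}

Away from the jumps of $F$,
\begin{equation}\label{eq:derivatives}
\sigma_+'(w)=w-F(w)-F(w-s),\qquad\sigma_-'(w)=w-F(w)+F(t-w).
\end{equation}

\begin{theorem}[Maximizers for $s>0$]\label{thm:structure}
Let $s>0$, $t\in\R$ and $b\in[0,1]$.
\begin{enumerate}[(i)]
\item $J_{s,t}$ has exactly one maximizer on $\CC_b$ and exactly one on $\CC$. Each is of the form $C_\omega$ with $\omega=(s,t,I,K)$ balanced.
\item For the label law of such a maximizer, $\sigma_+'$ is first nonpositive and then positive on each interval in \eqref{eq:three}, while $\sigma_-'$ is first negative and then nonnegative on $(t_+,\infty)$. Any of these stretches may be empty.
\item Conversely, if $\omega=(s,t,I,K)$ is balanced, then $C_\omega$ maximizes $J_{s,t}$ on $\CC_{b_\omega}$ and has $(\rho,p,q,b)=(P(\omega),p_\omega,q_\omega,b_\omega)$.
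\end{enumerate}
\end{theorem}

\begin{proof}
For (iii), $\nu_\omega$ is optimal by Lemma~\ref{lem:optimality}. By Lemma~\ref{lem:reduction}, $C_\omega$ is then optimal and has $R=w$ off $o$. Formula \eqref{eq:moments} now gives \eqref{eq:boundary}.

For (i) and (ii), let $C$ maximize $J_{s,t}$ on $\CC_b$. Then $\nu=\nu_C$ is optimal and $J_{s,t}(C)=\J(\nu)$. Define
\begin{equation}\label{eq:contact}
I=\{w:\sigma_+(w)=m_+,\ F(w-s)>0\},\qquad
K=\{w>t_+:\sigma_-(w)=m_-,\ F(t-w)>0\}.
\end{equation}
Labels with $F(z)=0$ have probability zero, and $\nu_-(\{t_+\})=0$ by construction. Thus $I$ carries $\nu_+$ and $K$ carries $\nu_-$.

\emph{Regularity.}
Each of $\sigma_\pm$ is a smooth function minus two convex functions. At an interior minimum, both convex functions must be differentiable. Hence $F$ is continuous at both labels of every point of $I$ and of $K$, and
\begin{equation}\label{eq:contact-equations}
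F(w)+F(w-s)=w\quad(w\in I),\qquad F(w)-F(t-w)=w\quad(w\in K).
\end{equation}
In particular,
\begin{equation}\label{eq:separation}
F(w)<w\quad\text{on }I,\qquad F(w)>w\quad\text{on }K.
\end{equation}
So $I\subset(0,2]$ and $K\subset(t_+,1]$ are disjoint, and Lemma~\ref{lem:paths} applies.

Let $w\le w'$ both lie in $I$, or both in $K$. By \eqref{eq:contact-equations}, $w'-w$ is a sum of two increments of $F$, each at least $\frac12\nu_\pm([w,w'])$. Therefore $\nu_++\nu_-$ has a density $a\le1$ on $I\cup K$. Apart from its jump $h$ at $t/2$, the function $F$ is then Lipschitz, with density
\[
f(z)=\frac12\sum_{\text{edges }w\text{ at }z}a(w).
\]
Note that $f\le\frac12$ at vertices of degree at most one.

\emph{The weights.}
Differentiating \eqref{eq:contact-equations} gives $f(w)+f(Tw)=1$ for almost every $w\in I\cup K$. Discard the images of the exceptional set under the countable group generated by $z\mapsto z+s$ and $z\mapsto t-z$. On each remaining path these equations are the system of Lemma~\ref{lem:paths}. Hence $a$ is given by \eqref{eq:weights} almost everywhere.

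\emph{The intervals.}
On each interval in \eqref{eq:three}, the expression \eqref{eq:derivatives} for $\sigma_+'$ is Lipschitz. Suppose that $\sigma_+'(w)>0$. Then $w\notin I$ and $0\le F(w)<w$, so also $w\notin K$ by \eqref{eq:separation}. By \eqref{eq:edges}, both $w$ and $w-s$ have degree at most one. Consequently
\[
\sigma_+''(w)=1-f(w)-f(w-s)\ge0\quad\text{almost everywhere on }\{\sigma_+'>0\}.
\]
The positive part of $\sigma_+'$ is thus nondecreasing on each of the three intervals.

Similarly, $\sigma_-'$ is Lipschitz on $(t_+,\infty)$. If $\sigma_-'(w)<0$ there, then $w\notin K$ and $F(w)>w$, so $w\notin I$. Since $t-w<0<w$, both $w$ and $t-w$ have degree at most one. Hence $\sigma_-''\ge0$ almost everywhere on $\{\sigma_-'<0\}$, and $\min(\sigma_-',0)$ is nondecreasing.

This proves (ii). The minimum sets of $\sigma_+$ on the three intervals, and of $\sigma_-$ on $(t_+,\infty)$, are therefore intervals. The positivity conditions in \eqref{eq:contact} define half-lines. So $\omega=(s,t,I,K)$ is a balanced parameter and $\nu=\nu_\omega$.

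\emph{The magnitudes.}
By the equality case of Lemma~\ref{lem:reduction}, $(A,B)=(F(TR),F(R))$ off $o$. Up to a null set, the event sent to $o$ is the event that $|X|$ lies in the interval $[F(t/2)-h,F(t/2)]$. On this event $|Y|$ lies in the same interval, and $B-A=R\in\{0,t\}$. Since $h\le t_+$, the case $R=t>0$ forces $A$ to be an endpoint and has probability zero. Hence $Y=-X$ on this event.

\emph{The copula.}
Give each magnitude one of four \emph{types}, recording whether it comes from $X$ or $Y$ and the sign of that coordinate. For fixed $S$, the types of $A$ and $B$ determine each other. Off $o$, split the density $a(w)$ into four parts according to the type of $B$.

For a randomly chosen coordinate, the type is uniform and independent of the magnitude, because $X$ and $Y$ are uniform. It is then also independent of the label, which is a function of the magnitude. So at almost every vertex $z$ and for each type, the parts that give the end $z$ this type add up, over the edges at $z$, to $\frac14\sum_{w\text{ at }z}a(w)$. At an end of a path, this says that all four parts of the first edge equal $a/4$. Induction along the path gives the same for every edge. Thus $C$ is the symmetric lift $C_\omega$.

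\emph{Uniqueness.}
By \eqref{eq:contact}, $\omega$ is determined by $s$, $t$ and $F$, and $F$ is the same for all maximizers by Lemma~\ref{lem:optimality}. This applies on $\CC$ as well, since a maximizer on $\CC$ is a maximizer at its own level.
\end{proof}

Large multipliers produce no new copulas.

\begin{lemma}[Bounded multipliers]\label{lem:bounded}
For every balanced $\omega$ there is a balanced parameter with $0<s\le3$ and $-2\le t\le4$ that defines the same copula.
\end{lemma}

\begin{proof}
By \eqref{eq:derivatives}, $\sigma_+$ decreases on $(-\infty,0]$ and increases on $[2,\infty)$, while $\sigma_-$ increases on $[1,\infty)$. The first condition in \eqref{eq:balance} therefore depends only on $F(w)$ and $F(w-s)$ for $0<w<2$. For the other two, note that
\[
\sigma_-(w)-\sigma_0=\frac{w^2}2-\int_{t/2}^w\{F(z)-F(t-z)\}\de z .
\]
If $t\ge1$, this is nonnegative for $w\ge t$, and $K$ is empty, so they hold automatically. If $0<t<1$, they depend only on $F$ on $[t-1,1]$. If $t\le0$, then $h=0$ and $\sigma_-(0)\le\sigma_0$, so they depend only on $F(w)$ and $F(t-w)$ for $0<w<1$.

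We keep $I$ and $K$ and translate groups of labels without changing their order. If $t>4$, the atom of $F$ lies above all other labels, and we replace $t$ by $4$. If $t>0$ and $s>3$, the labels in $I-s$ lie below $-1$ and all others lie above $-1$, and we replace $s$ by $3$. If $t\le0$, all labels lie in the three windows $[0,2]$, $[-s,2-s]$ and $[t-1,t]$. Whenever their union has a gap, we move the windows on its left to the right until the gap closes. This keeps $s>0$ and $t\le0$. At the end the union is an interval contained in $[-3,2]$, so $s\le3$ and $t\ge-2$.

Up to finitely many points, each operation preserves the graph, the weights and the values of $F$ listed above. It thus preserves both balance and the copula.
\end{proof}

\subsection{Evaluating the support function}

\begin{lemma}[Polynomial pieces]\label{lem:cubic}
For $(s,t)$ in a compact rectangle in $(0,\infty)\times\R$, the domain of $\Psi$ splits into finitely many polyhedral sets, on each of which $\Psi$ is a polynomial of degree at most three. The maximizers in \eqref{eq:Psi} can be chosen measurably in $u$.
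\end{lemma}

\begin{proof}
Only a fixed finite set of indices $j$ contributes to the sum. Comparing $t$ with $0$, and the corresponding points of $O_u$ with $0$, $1$, $2$, $t$, $t/2$ and $t/2+s$, cuts the space of $(s,t,b,\xi,u)$ into finitely many polyhedral sets. On each of them, the bounds of the box are affine in these parameters. The objective is a quadratic polynomial jointly in the parameters and the variables, and it is concave in the variables.

For each choice of active bounds, the Karush--Kuhn--Tucker conditions are linear equations and inequalities in the parameters and variables. A maximizer can therefore be chosen piecewise affinely, and the maximum is piecewise quadratic, with finitely many polyhedral pieces. Integration in $u$ between piecewise affine limits raises the degree by at most one.
\end{proof}

\begin{proposition}[The support function]\label{prop:support}
For $s>0$, we have $H(s,t,b)=\max_{\xi\in\Xi_b}\Psi(s,t,b,\xi)$.
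\end{proposition}

\begin{proof}
The sets $O_u$, $0<u<s/2$, partition $\R$ up to a countable set. By Lemma~\ref{lem:cubic}, $\Psi$ is therefore the maximum of $\int\Lambda_{n,k}-\frac13$ over measurable admissible pairs.

To a label law of level $b$ associate $n(z)=\nu_+((-\infty,z])$, $k(z)=\nu_-((z,\infty))$ and $\xi_3=b-h$. Then $F_{n,k}=F$ almost everywhere. If $\nu_+$ lives on $[0,2]$, we also have $\int\chi\de\nu=\int_0^\infty z(1-b-n+k)\de z$, and so $\int\Lambda_{n,k}-\frac13=\J(\nu)$. From now on let $\nu$ be the label law of the maximizer in Theorem~\ref{thm:structure}. Its pair is admissible for $\xi_1=n(t/2)$ and $\xi_2=n(t/2+s)$. Hence $H\le\Psi$ for this $\xi$.

Conversely, fix any $\xi\in\Xi_b$ and any measurable admissible pair. Since $-F_{n,k}^2\le F^2-2FF_{n,k}$,
\[
\int\Lambda_{n,k}-\frac13\le L(n,k):=\int\bigl[\one_{\{z>0\}}+F^2-2FF_{n,k}-\max(z,0)(1-b-n+k)\bigr]\de z-\frac13 .
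\]
The functional $L$ is affine. By \eqref{eq:derivatives}, the coefficient of $n(z)$ is $\sigma_+'(z)$ and that of $k(z)$ is $-\sigma_-'(z)$. So $L$ does not decrease if we move $n$ to its upper bound where $\sigma_+'>0$, move $k$ to its upper bound where $\sigma_-'<0$, and move both to their lower bounds elsewhere.

By Theorem~\ref{thm:structure}(ii), the new $n$ is nondecreasing and the new $k$ is nonincreasing. Up to finitely many points, they are thus associated with a label law $\tilde\nu$ of level $b$. By \eqref{eq:expansion} and Lemma~\ref{lem:optimality}, the new value of $L$ is
\[
\J(\tilde\nu)+\int(\tilde F-F)^2\de z=\J(\nu)-\int\sigma\de(\tilde\nu-\nu)\le\J(\nu)=H.
\]
Hence $\Psi\le H$ for every $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\emph{The region.}
Lemma~\ref{lem:domain} gives the range of $(p,q,b)$. The reflection \eqref{eq:reflection} shows that the smallest value of rho at $(p,q,b)$ is $-\rhoup(q,p,1-b)$. Mixtures of a minimizer and a maximizer attain the intermediate values, which proves \eqref{eq:region}.

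\emph{Multipliers at every point.}
Say that $(s,t)$ \emph{supports} $(p,q,b)$ if some maximizer of $J_{s,t}$ on $\CC_b$ has these coordinates. This relation is closed. Indeed, $\CC$ is compact under uniform convergence and the four coefficients are continuous. Moreover, if $b_n\to b$, every member of $\CC_b$ is a limit of members of $\CC_{b_n}$, obtained by mixing it with a Fr\'echet--Hoeffding bound.

Since $\rhoup$ is concave, each interior point of $\D$ is supported by some $(s,t)$. By Lemma~\ref{lem:block} we have $s>0$. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:bounded}, we may take $(s,t)\in(0,3]\times[-2,4]$. The interior is dense in the convex set $\D$, so every point of $\D$ is supported by some $(s,t)\in[0,3]\times[-2,4]$.

\emph{The formula.}
For all $(s,t)$ we have $\frac13\rhoup(p,q,b)\le H(s,t,b)+sp-tq$, with equality for a supporting pair. Since $H$ is continuous in $s$, Proposition~\ref{prop:support} gives \eqref{eq:formula}.

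\emph{The maximizers.}
If $(s,t)$ supports $(p,q,b)$, every copula attaining $\rhoup(p,q,b)$ maximizes $J_{s,t}$ on $\CC_b$. It is unique by Lemma~\ref{lem:block} or Theorem~\ref{thm:structure}(i), which proves (i). Outside $\D_0$ we must have $s>0$, so (ii) follows from Theorem~\ref{thm:structure}(i) and (iii). Part (iii) follows from Lemma~\ref{lem:block} and \eqref{eq:block-moments}.

\emph{Algebraic pieces.}
On a compact subset of $\D\setminus\D_0$, the supporting pairs in $[0,3]\times[-2,4]$ satisfy $s\ge\varepsilon$ for some $\varepsilon>0$, by closedness and Lemma~\ref{lem:block}. The infimum in \eqref{eq:formula} can then be restricted to $s\ge\varepsilon$. Lemma~\ref{lem:cubic} and the Tarski--Seidenberg theorem give (iv).
\end{proof}

\subsection{Proofs of the consequences}\label{sec:consequence-proofs}

\begin{proof}[Proof of Proposition~\ref{prop:sheet}]
Put $c=1-e$, $t=h$, $s=2c-h$, $K=(h,c)$ and
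\[
I=[c,c+3e]\quad\text{if }j=0,\qquad I=[c,s]\cup[s+h,s+h+2j]\quad\text{if }j>0.
\]

\emph{The paths.}
Let $j=0$. An edge $w\in(c-3e,c)$ forms a path with the edge $2c-w\in I$, and both have weight $2/3$. The other edges of $K$ are isolated and have weight $1$. Now let $j>0$. An edge $w\in(h+2j,c)$ again forms a path with $2c-w$. An edge $w\in(h,h+2j)$ lies between the edges $2c-w$ and $w+s$, and the three weights are $1,0,1$. In both cases $\int a=1-h$, so the atom in \eqref{eq:F} is the given $h$. By Lemma~\ref{lem:paths}, $\sigma_-'$ is constant on $K$ and $\sigma_+'$ is constant on each interval of $I$.

\emph{Balance on $K$.}
The only label mass in $(0,h)$ is the atom at $h/2$. Hence $\sigma_-(h)=\sigma_0$ and $\sigma_-'(h)=0$, so $\sigma_-=\sigma_0$ on $K$. The smallest label is $h-c=c-s$, and so $F(c)=c$. For $w>c$ we get $\sigma_-'(w)=w-F(w)\ge0$, because the density of $F$ is at most one. Thus $m_-=\sigma_0$.

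\emph{Balance on $I$.}
We have $\sigma_+(c)=\sigma_-(c)=m_-$ and $\sigma_+'(c)=0$. For $w\le c$, the derivative $\sigma_+'(w)=w-F(w)$ is nonpositive on $(-\infty,0]$ and on $(h/2,c]$. For $0\le w\le h/2$,
\[
\sigma_+(h-w)-\sigma_+(w)=(h-2w)\{h-F(h/2)\}\le0 .
\]
Hence $\sigma_+\ge\sigma_+(c)$ to the left of $c$. On each component of $(c,\infty)\setminus I$, the function $F$ is constant, so $\sigma_+'$ is nondecreasing there apart from its jump at $s+h/2$. Near this jump,
\[
\sigma_+'(s+z)=\sigma_+'(s)+z-h\one_{\{z\ge h/2\}}\qquad(0\le z\le h),
\]
where $\sigma_+'(s)\ge0$, with equality if $j>0$. The primitive of $z-h\one_{\{z\ge h/2\}}$ starting at $0$ is nonnegative on $[0,h]$, and it vanishes at $h$ together with its derivative. Therefore $\sigma_+\ge\sigma_+(c)$ everywhere, with equality on $I$.

The parameter is thus balanced and has $m_+=m_-$. By Lemmas~\ref{lem:reduction} and~\ref{lem:optimality} and Theorem~\ref{thm:structure}, $C_\omega$ is the only maximizer of $J_{s,t}$ on $\CC$. It is then the only maximizer of rho for its values of $p$ and $q$.

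\emph{The moments.}
The triple of $C_\omega$ consists of the following pieces, with densities taken in $A$.
\begin{itemize}
\item $B=c+SA/2$ for $0\le A\le2e-4j$, with density $1$ for each sign.
\item $B=A$ and $S=-1$ for $|A-(\frac12-j)|\le h/2$, with density $1$.
\item If $j=0$: $B=1-A$ and $S=-1$ for $2e\le A\le\frac{1-h}2$, with density $2$.
\item If $j>0$: $B=A+\frac{1+h}2$ for $\frac{1-h}2-2j\le A\le\frac{1-h}2-j$, and $B=A+\frac{1-h}2$ for $\frac{1+h}2-j\le A\le\frac{1+h}2$, both with $S=1$ and density $2$.
\end{itemize}
Integration in \eqref{eq:moments} gives \eqref{eq:sheet-pq}, \eqref{eq:sheet-rho} and $b=1-2e$.

\emph{The range.}
Put $\delta=4(p+q)-1=(1+8\phi-6\gamma)/3$, so that $\delta=h^2+4hj$ on the sheet. Fix $\delta\in(0,1]$. First take $h=\sqrt\delta$ and let $e$ increase from $0$ to $(1-h)/4$. Then let $h$ decrease to $\delta$, with $j=(\delta-h^2)/(4h)$. Along this route $p$ moves continuously from $0$ to $(1-\delta^2)/4$. For $\delta=0$, take $h=0$ and $0\le e\le\frac12$. The condition $p\le(1-\delta^2)/4$ is the one stated. It cuts out area $1/24$ from the quadrilateral $p,q\ge0$, $\frac14\le p+q\le\frac12$, which is the projection of $\D$ and has area $3/32$.
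\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
In Proposition~\ref{prop:sheet}, take $e=1/4$ and $h=1/\sqrt6$, so that $j=h/4$. Then $p=q=1/6$ and $\beta=0$, and \eqref{eq:sheet-rho} equals $\frac18+\frac98h^2-h^3=\rho_0$. The reflection \eqref{eq:reflection} and mixtures give the whole interval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ordinal}]
Pair the magnitudes in $[0,b]$ as in $C^{b,b/2,h}$. On $[b,1]$, use $S=1$ and the magnitudes $b+zU_0$, $b+zV_0$. By \eqref{eq:moments}, the symmetric lift has the stated values of $p$, $q$, $b$ and $\rho$. To show that it maximizes $J_{s,h}$ on $\CC_b$, we adapt the gluing argument of \cite{ARS}. With $\psi(v)=v(v-h)_+/2$, define
\[
f_-(x)=\frac{x(h-x)+\psi(|2x-b|)}2\ \text{ on }[0,b],\qquad
f_+(x)=\frac{x(x-s)}2-\frac{z^2}2g_\theta\Bigl(\frac{x-b}z\Bigr)\ \text{ on }[b,1].
\]
By the hypotheses, $f_+$ is nondecreasing and nonnegative. The function $f_-$ is minimal at $b$. Indeed, its derivative on $[b/2,b]$ is $h/2-x$ or $x-b$, and $f_-(x)-f_-(b-x)=(b-2x)(b-h)/2$.

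Put $\kappa=f_+(b)-f_-(b)$, and let $f$ equal $f_-+\kappa$ on $[0,b]$ and $f_+$ on $[b,1]$. Then $f\ge f(b)\ge0$. We claim that for all $x\le y$,
\[
f(x)+f(y)\ge x(y-s),\qquad f(x)+f(y)\ge x(h-y)+2\kappa .
\]
The first inequality holds on $[b,1]^2$ by \eqref{eq:input}, and the second holds on $[0,b]^2$ by \eqref{eq:negative}. Each is an equality on the pairs of the corresponding sign chosen above.

In general, the first inequality is trivial if $y\le s$. If $y>s$, replacing $x,y$ by $\max(x,b),\max(y,b)$ does not increase its left side and does not decrease its right side. For the second inequality, the same is true of replacing $x,y$ by $\min(x,b),\min(y,b)$, since $h\le b$. This proves the claim. Hence $J_{s,h}\le2\int_0^1f-2\kappa b$ on $\CC_b$, with equality for our copula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
By \cite[Theorem~1.1]{ARS}, the largest value of $\rho$ subject to $\gamma=g$ is concave and strictly increasing in $g$. So there is $t>0$ such that every copula attaining it maximizes $\rho-\frac32t\gamma=3J_{t,t}$ on $\CC$. By Theorem~\ref{thm:structure}(i), there is only one such copula.
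\end{proof}

\end{document}
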